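\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\Poi}{{\rm Poi}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\tv}{d_{\rm TV}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp Poisson and normal approximation for large subpopulations in Yule processes with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We run a Yule process up to the birth of its $n$th individual, each child being a clone with probability $p$ and a new mutant otherwise, and count the subpopulations with more than $x$ members. Baur and Bertoin obtained Poisson limit laws for this count when $p\to0$. We determine its total variation distance from the Poisson law with the same mean, up to absolute constants, for all $n$, $p$ and $x$. We find the exact asymptotics of this distance whenever $p\to0$ and the mean stays away from zero. We also prove a Berry--Esseen bound of optimal order, uniform in the three parameters. The results apply to percolation on random recursive trees.
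\end{abstract}

\section{Introduction}
Consider a standard Yule process in which every child, independently, inherits the type of its parent with probability $p\in(0,1)$ and receives a new type with probability $q=1-p$. Individuals of the same type form a subpopulation. For $x\in\N$, let $N$ be the number of subpopulations of size $>x$ when the $n$th individual is born, and put
$$\lambda=\E[N],\qquad d=\tv\big(N,\Poi(\lambda)\big).$$

Baur and Bertoin \cite{BB} gave a method for proving Poisson limit laws for $N$ when $p=p_n\to0$. They worked it out for $p_n\sim an^{-1/\ell}$, for $p_n=a/\ln n$ and for $\ln\ln n/\ln n\le p_n\ll1$, and the journal version also contains a weak law of large numbers. The mean is governed by
$$I=n\pi_x,\qquad\text{where}\quad \pi_y=\frac{\Gamma(1/p+1)\Gamma(y+1)}{\Gamma(1/p+y+1)}.$$
Their argument discards an event of small probability, and they leave aside the speed of convergence. Our purpose is to find this speed exactly.

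First, let $\alpha_j$ be the probability that the $j$th individual founds a subpopulation of size $>x$. We show that for \emph{all} $n$, $p$ and $x$,
$$d\asymp\frac{\sum_j\alpha_j^2}{1\vee\lambda}$$
(Theorem~\ref{t:order}). This is the estimate of Barbour and Hall \cite{BH} for independent events, although the events here are dependent. For $p\le1/2$ and $I\ge2$ it becomes
$$d\asymp\varepsilon:=\frac{\pi_{2x}}{\pi_x}=\prod_{k=x+1}^{2x}\frac{pk}{1+pk},$$
which does not depend on $n$ and lies between $2^{-1/p}$ and $2p$ (Theorem~\ref{t:explicit}).

Second, we identify the leading constant for all sequences with $p\to0$ and $\liminf I>0$ (Theorem~\ref{t:exact}). This covers the Poisson limits of \cite{BB} as well as diverging means. For fixed $p$, for $p\to1$ and for $I\to0$, we obtain the order of $d$ but no leading constant.

Third, we prove that $N$ is within $O(\lambda^{-1/2})$ of an explicit normal law in Kolmogorov distance, without any restriction on $p$ or $x$ (Theorem~\ref{t:normal}). This order is optimal.

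The subpopulations are also the word classes in Simon's model \cite{Si} and the percolation clusters of a random recursive tree. The largest clusters were studied for $p\to1$ in \cite{Be,Ba}, and for fixed $p$ in \cite{BB2,GY,Zh}. For fixed $p$ and fixed sizes, a functional central limit theorem is given in \cite{CK}. The closest quantitative results we know concern counts of fringe subtrees \cite{Fu,HJ}. We use Stein's method for negatively related indicators \cite{BHJ}, the fringe decomposition as in \cite{HJ}, generating functions of increasing trees \cite{BFS}, and singularity analysis in the spirit of \cite{FO,Hw}. The main work is to show that the sizes are negatively associated, to control their covariances by a Hardy-type inequality, and to make the singularity analysis uniform in $p$ and $x$.

Section~\ref{s:model} describes the population system. Section~\ref{s:count} deals with the moments and the generating function of $N$. The main results are stated and proved in Section~\ref{s:results}, and Section~\ref{s:perc} interprets them for percolation. The appendix contains the singularity analysis.

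\medskip\noindent{\bf Notation:} The letters $c,C$ denote positive absolute constants that may vary, and the constants in $O(\cdot)$ and $\asymp$ are absolute too. We write $\rho=1/p$ and $\tv(X,Y)=\sup_A|\P(X\in A)-\P(Y\in A)|$. The variable $\cE$ is standard exponential and $\Pi$ has law $\Poi(\lambda)$. We assume $n>x$, since otherwise $N=0$.

\section{Yule processes with mutations}\label{s:model}
\subsection{The population system}
Label the individuals in order of birth. Individual $m+1$ has a uniform parent in $\{1,\dots,m\}$, so the genealogy $T_n$ of the first $n$ individuals is a uniform recursive tree, which we equip with the clone/mutant marks. Let $Y_j(m)$ be the size in $T_m$ of the subpopulation founded by $j$, with $Y_j(m)=0$ if $j$ is a clone or $j>m$. From time $m$ to time $m+1$ exactly one coordinate grows by one. It is coordinate $j\le m$ with probability $pY_j(m)/m$, and coordinate $m+1$ with probability $q$.

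Let $\xi_j$ be the indicator of $\{Y_j(n)>x\}$, so that $\alpha_j=\E[\xi_j]$, and set
$$N=N_n=\sum_{j\ge1}\xi_j,\qquad M_n=N_n-\xi_1,\qquad \mu_n=\P(Y_1(n)>x),\qquad\mu_0=0.$$
The sequence $(\mu_n)$ is nondecreasing. For $j\ge2$, let $T^j$ be the subtree of $T_n$ formed by $j$ and its descendants, and let $S_j$ be its size. The following fact is standard; see \cite{HJ}.

\begin{lemma}\label{l:fringe}
For $1\le s<n$, put $w_s=qn/(s(s+1))$. For functions $g_1,g_2$ of marked trees which are invariant under increasing relabelling,
$$\E\sum_{j\text{ mutant},\ S_j=s}g_1(T^j)\,g_2(T_n\setminus T^j)=w_s\,\E[g_1(T_s)]\,\E[g_2(T_{n-s})].$$
\end{lemma}
\begin{proof}
Given the vertex set of $T^j$, the trees $T^j$ and $T_n\setminus T^j$ are independent uniform recursive trees, and the marks are independent. The parent of $j$ and the vertices of $T^j$ can be any $s+1$ labels, the parent being the smallest. So the mean number of $j$ with $S_j=s$ is $\binom n{s+1}(s-1)!\,(n-s-1)!/(n-1)!=n/(s(s+1))$.
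\end{proof}

\subsection{Negative association}
A random vector is \emph{negatively associated} \cite{JP} if nondecreasing functions of two disjoint sets of its coordinates always have nonpositive covariance.

\begin{proposition}\label{p:NA}
The vector $(Y_j(n))_{j\le n}$ is negatively associated, and hence so is $(\xi_j)_{j\le n}$.
\end{proposition}
\begin{proof}
For $A\subset\N$, the process $Y_A=(Y_j)_{j\in A}$ is Markov on its own. Its states at time $m$ are vectors $y$ supported on $\{1,\dots,m\}$ with $\sum y_j\le m$, and its kernel is
$$\mathcal K_mg(y)=g(y)+\sum_{j\in A}r_j(y)\big(g(y+e_j)-g(y)\big),$$
where $r_j(y)=py_j/m$ for $j\ne m+1$ and $r_{m+1}=q$. If $y\le y'$, then $r_j(y)\le r_j(y')$ and $\sum_jr_j(y')\le1$. We can thus couple the steps so that $y'$ makes every jump made by $y$. Hence $\mathcal K_m$ preserves nondecreasing functions.

Let $A,B$ be disjoint and $g,g'$ nondecreasing. The increments of $g(Y_A)$ and $g'(Y_B)$ from $m$ to $m+1$ are nonnegative, and at least one of them is zero. Their conditional covariance given $T_m$ is therefore nonpositive, so
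$$\E\big[g(Y_A(m+1))\,g'(Y_B(m+1))\big]\le\E\big[\mathcal K_mg(Y_A(m))\,\mathcal K_mg'(Y_B(m))\big].$$
The claim follows by induction on $m$.
\end{proof}

\subsection{The ancestral subpopulation}
At time $t$, the total population $Z(t)$ is geometric with parameter $\e^{-t}$, and the ancestral subpopulation is geometric with parameter $\e^{-pt}$. As the jump chain is independent of $Z$,
$$\E[\mu_{Z(t)}]=f(t):=(1-\e^{-pt})^x.$$
A beta integral gives $\pi_{rx}=\E[f(\cE)^r]$ for $r>0$. Let $K$ be an integer variable with $\P(K\ge k)=1/k$, and put $\Theta=(n\pi_{3x})^{1/3}$.

\begin{lemma}\label{l:anc}
{\rm(a)} We have $\E[\mu_K]=\pi_x$, $\E[\mu_K^2]\ge\pi_{2x}$, and $\E[\mu_K^r]\le\e^r\pi_{rx}$ for $r>0$. Moreover $f(t)\le\Theta(\e^t/n)^{1/3}$ for $t\ge0$, and $\mu_s\le\e\,\Theta(s/n)^{1/3}$.

{\rm(b)} The sequence $\eta_k=k(\mu_{k+1}-\mu_k)/\mu_k$, $k>x$, is nonincreasing.
\end{lemma}
\begin{proof}
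(a) Both $Z(\cE)$, with $\cE$ independent of $Z$, and $\lfloor\e^{\cE}\rfloor$ have the law of $K$. The first representation and Jensen's inequality give the first two claims. For $k=\lfloor\e^t\rfloor$ we have $\P(Z(t)\ge k)\ge(1-1/k)^{k-1}\ge1/\e$, so $\mu_{\lfloor\e^t\rfloor}\le\e f(t)$. This gives the third claim. The last two follow from $\pi_{3x}\ge\e^{-t}f(t)^3$.

(b) Put $a_k(y)=\P(Y_1(k)>y)$ and $\mathcal La(y)=y(a(y-1)-a(y))$. Then $a_{k+1}=a_k+(p/k)\mathcal La_k$, and $\tilde a_k=\mathcal La_k\ge0$ satisfies the same recursion. For $1\le y\le k$, the recursion averages the values at $y$ and $y-1$ with the nonnegative weights $1-py/k$ and $py/k$.

Let $r_k=\tilde a_k/a_k$ on $\{0,\dots,k-1\}$, and note that $r_k(0)=0$. If $r_k$ is nondecreasing, then
$$r_k(y-1)\le r_{k+1}(y)\le r_k(y)\quad(1\le y<k),\qquad r_{k+1}(k)\ge r_k(k-1),$$
so $r_{k+1}$ is nondecreasing too. By induction these inequalities hold for all $k$. Finally, $\eta_k=p\,r_k(x)$.
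\end{proof}

\section{The number of subpopulations exceeding a given size}\label{s:count}
\subsection{Some constants}
Define
$$F(t)=\int_0^tf(s)\dd s,\qquad X=F(\cE),\qquad\chi=\Var(X),\qquad I_2=n\pi_{2x}=\varepsilon I.$$

\begin{lemma}\label{l:const}
{\rm(a)} As $x$ increases, $\varepsilon$ decreases from $2p/(1+2p)$ to $2^{-1/p}$.

{\rm(b)} $\Theta^2\le(12p/I)^{1/3}I_2$ and $\Theta^3\le5pI_2$.

{\rm(c)} $\E[X]=\pi_x$, $\ \pi_{2x}\le\chi\le4\pi_{2x}$, $\ q\chi\le\frac78\pi_x$, and $\E[X^3\e^{X/2}]\le C\pi_{3x}$.
\end{lemma}
\begin{proof}
(a) Use $1/\varepsilon=\prod_{k=x+1}^{2x}(1+\rho/k)$ and $(1+\frac\rho{2x+1})(1+\frac\rho{2x+2})\ge1+\frac\rho{x+1}$.

(b) Both bounds follow from (a) and
\begin{align*}
\frac{\pi_{2x}^3}{\pi_x\pi_{3x}^2}=\prod_{k=x+1}^{2x}\frac{(1+\rho/(k+x))^2}{1+\rho/k}
&\ge\sum_{k=x+1}^{2x}\frac1{k+\rho}\Big(\frac{\rho(k-x)}{k+x}+\frac{\rho^2k}{(k+x)^2}\Big)\\
&\ge\frac{\rho x/6+\rho^2/9}{2x+\rho}\ge\frac\rho{12}.
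\end{align*}

(c) Integration by parts gives $\E[X^k]=k\E[X^{k-1}f(\cE)]$. Hence $\E[X]=\pi_x$, and $\E[X^k]\le k^k\pi_{kx}$ by H\"older's inequality. In particular $\chi\le4\pi_{2x}$. Since $F$ is increasing and $1$-Lipschitz, $\P(X>y)\le\e^{1-y}\P(X>1)$ for $y\ge1$. So $\E[X^3\e^{X/2}]\le C\E[X^3]\le C\pi_{3x}$.

Let $\bar f(t)=\E[f(t+\cE)]\ge f(t)$. By Fubini's theorem, $\E[X^2]=2\E[(f\bar f)(\cE)]$. Integrating $(\e^{-t}\bar f^2)'=\e^{-t}(\bar f^2-2f\bar f)$, we get $\chi=\E[\bar f(\cE)^2]\ge\pi_{2x}$. For $x=1$ this formula gives
$$\frac{q\chi}{\pi_1}=\frac{pq(5+2p)}{1+3p+2p^2}\le\frac5{3+2\sqrt2}<\frac78 .$$
For $x\ge2$, part (a) gives $q\chi/\pi_x\le4q\varepsilon\le48p^2q/(1+7p+12p^2)\le12/(7+4\sqrt3)<7/8$.
\end{proof}

\subsection{Mean and variance}
By Lemma~\ref{l:fringe},
$$\lambda_n':=\E[M_n]=\sum_{s<n}w_s\mu_s=qn\,\E[\mu_K;K<n].$$
Thus $\lambda-qI=\mu_n-q\,\E[\mu_K\,|\,K\ge n]$, and Lemma~\ref{l:anc}(a) yields
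\begin{equation}\label{e:mean}
|\lambda-qI|\le\E[\mu_K\,|\,K\ge n]\le\min\big(1,\e\sqrt{I_2}\big).
\end{equation}
The distance $d$ will be controlled by
$$\delta=\lambda-\Var(N),\qquad\Sigma=\mu_n^2+q^2n\,\E[\mu_K^2;K<n].$$

\begin{proposition}\label{p:var}
For all $n,p,x$, we have $\ \sum_j\alpha_j^2\le\delta\le13\,\Sigma\le104\sum_j\alpha_j^2$.
\end{proposition}
\begin{proof}
The first inequality holds because the $\xi_j$ are negatively correlated. Put $\gamma_n=-{\rm Cov}(\xi_1,M_n)$ and $\delta'=\lambda_n'-\Var(M_n)$, so that $\delta=\delta'+\mu_n^2+2\gamma_n$. Applying Lemma~\ref{l:fringe} to $\xi_1M_n$ and to $M_n(M_n-1)$, we find
\begin{equation}\label{e:cov}
\gamma_n=\sum_{s<n}w_s\mu_s(\mu_n-\mu_{n-s}),\qquad
\delta'=\sum_{s<n}w_s\big(\mu_s(\lambda'_n-\lambda'_{n-s}-\lambda'_s)+\gamma_s\big).
\end{equation}

{\bf Step 1: the mutant subpopulations.} Let $b_s=\E[\mu_{K\wedge n}\,|\,K\ge s]$. Since $\lambda'_{k+1}-\lambda'_k=q\E[\mu_{K\wedge k}]$,
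$$\lambda_n'-\lambda'_{n-s}-\lambda_s'\le qs\,\E[\mu_{K\wedge n}]-qs\,\E[\mu_K;K<s]=qb_s.$$
Next, write $m_k=\mu_k-\mu_{k-1}$. For given $r$ and $k$, at most $r$ values of $s$ satisfy $s-r<k\le s$, so
$$\sum_{r<s<n}\frac{\mu_s-\mu_{s-r}}{s+1}\le\sum_{k\le n}m_k\min(1,r/k)=b_r.$$
With the formula for $\gamma_s$, this gives $\sum_{s<n}w_s\gamma_s\le q\sum_{r<n}w_r\mu_rb_r$. Altogether,
\begin{equation}\label{e:hardy}
\delta'\le2q^2n\,\E[\mu_Kb_K;K<n].
\end{equation}
The martingale $\E[\mu_{K\wedge n}\,|\,K\wedge s]$, $1\le s\le n$, equals $b_s$ on $\{K\ge s\}$. Doob's inequality gives the Hardy-type bound $\E[b_K^2;K<n]\le4\E[\mu_{K\wedge n}^2]$. By Cauchy--Schwarz, $\delta'\le4q^2n\E[\mu_{K\wedge n}^2]\le4\Sigma$.

{\bf Step 2: the ancestor.} We claim that
\begin{equation}\label{e:gamma}
\gamma_n\le4\mu_n\max\Big(\mu_n,\ q\sum_{s<n}\frac{\mu_s}{s+1}\Big).
\end{equation}
Let $m=\lceil n/2\rceil$. If $m\le x$ or $\eta_m\ge2$, then Lemma~\ref{l:anc}(b) gives $\mu_s\le\mu_m\frac{s(s+1)}{m(m+1)}$ for $s\le m$. Hence $\lambda_n'\le2n\mu_n/m\le4\mu_n$ and $\gamma_n\le\mu_n\lambda_n'\le4\mu_n^2$.

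Otherwise, the same lemma gives $\mu_{k+1}-\mu_k\le4\mu_n/n$ for $m\le k<n$. So $\mu_n-\mu_{n-s}\le4\mu_ns/n$ for $s\le n/2$, and this is trivial for $s>n/2$. Inserting it in \eqref{e:cov} completes the proof of \eqref{e:gamma}.

By Cauchy--Schwarz, the maximum in \eqref{e:gamma} is at most $\sqrt\Sigma$. Thus $\gamma_n\le4\Sigma$ and $\delta\le13\Sigma$.

{\bf Step 3: comparison with $\sum\alpha_j^2$.} For $j\ge2$ we have $\alpha_j=q\E[\mu_{S_j}]$. By P\'olya's urn,
$$\P(S_j\ge s)=\prod_{i=1}^{s-1}\Big(1-\frac{j-1}{n-i}\Big)\ge\frac12\qquad\text{for }1\le s\le\frac n{2j}.$$
Therefore
$$\sum_{j\ge2}\alpha_j^2\ge\frac{q^2}4\int_2^\infty\mu^2_{\lfloor n/(2y)\rfloor}\dd y=\frac{q^2n}8\int_0^{n/4}\mu_{\lfloor s\rfloor}^2\frac{\dd s}{s^2}\ge\frac{\Sigma-4\mu_n^2}8 .$$
Since $\alpha_1=\mu_n$, we conclude that $\Sigma\le8\sum_j\alpha_j^2$.
\end{proof}

\subsection{Generating functions}
With $u=1+v$, set
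$$P_n=\E[u^{M_n}],\qquad R_n=\E[\xi_1u^{M_n}],\qquad Q_n=\E[u^{N_n}]=P_n+vR_n.$$
Consider, for $z$ near $0$,
$$t(z)=\sum_{n\ge1}P_n\frac{z^n}n,\qquad U(z)=\sum_{n\ge1}Q_n\frac{z^n}n,\qquad V(z,y)=\sum_{n\ge1}\E[u^{M_n}y^{Y_1(n)}]\frac{z^n}n.$$
These are weighted exponential generating functions of recursive trees. Removing the root leaves a set of trees, each rooted at a clone or at a mutant. So $\partial_zV=y\exp(pV+qU)$, and hence
$$V=-\rho\ln(1-yH),\qquad\text{where }H'=p\e^{qU},\ H(0)=0.$$
Taking $y=1$ gives $H=1-\e^{-pt}$. Extracting the powers $y^k$ with $k>x$ gives $U=t+v\rho\sum_{k>x}H^k/k=t+vF(t)$. Thus
\begin{equation}\label{e:ode}
t'=\exp\big(t+qvF(t)\big),\qquad U'=(1+vf(t))\,t'.
\end{equation}
The following consequence of \eqref{e:ode} is proved in the appendix.

\begin{proposition}\label{p:gf}
There is an absolute constant $v_0>0$ such that $P_n\neq0$ for complex $|v|\le v_0$, and
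\begin{equation}\label{e:P}
\ln P_n=qIv-\tfrac12q^2n\chi v^2+O\big(|v|+qI|v|^3\big).
\end{equation}
If $p\le1/12$, then also $Q_n\ne0$ for $|v|\le v_0$, and
\begin{equation}\label{e:Q}
\ln Q_n=\lambda v-\tfrac12q^2n\chi v^2+O\big((\Theta^2+\Theta^3)|v|^2\big).
\end{equation}
\end{proposition}

\section{Limit results for subpopulation sizes}\label{s:results}
\subsection{The order of the Poisson approximation}
\begin{theorem}\label{t:order}
For all $n,x\in\N$ and $p\in(0,1)$,
$$c\,\frac{\sum_j\alpha_j^2}{1\vee\lambda}\le d\le\frac{\delta}{1\vee\lambda}\le104\,\frac{\sum_j\alpha_j^2}{1\vee\lambda}.$$
\end{theorem}
\begin{proof}
The upper bound follows the Stein--Chen argument of \cite[Chapter 2]{BHJ}, in a form that we shall use again. For $k\ge0$, let
$$\nu(k)=\lambda\P(N>k)-\E[N;N>k+1],\qquad\text{so that}\quad\sum_k\nu(k)u^k=\frac{\lambda Q_n-\partial_vQ_n}v.$$
By Proposition~\ref{p:NA}, $\P(\xi_j=1,N-\xi_j>k)\le\alpha_j\P(N>k)$, and summing over $j$ gives $\nu\ge0$. The total mass of $\nu$ is $\delta$. Let $\hat N$ have law $\nu/\delta$.

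For $A\subset\{0,1,\dots\}$, the equation $\lambda g_A(k+1)-kg_A(k)=\mathbf 1_A(k)-\P(\Pi\in A)$ has a bounded solution with $|g_A(k+1)-g_A(k)|\le1/(1\vee\lambda)$ for $k\ge1$; see \cite[Lemma 1.1.1]{BHJ}. Summation by parts yields
\begin{equation}\label{e:stein}
\P(N\in A)-\P(\Pi\in A)=\delta\,\E\big[g_A(\hat N+2)-g_A(\hat N+1)\big].
\end{equation}
With Proposition~\ref{p:var}, this proves the upper bounds.

For the lower bound, let $B_j$ be Bernoulli and $\Pi_j$ Poisson, both with mean $\alpha_j$ and all independent. Shao's theorem \cite[Theorem 1]{Sh} states that negative association implies $\E[g(N)]\le\E[g(\sum_jB_j)]$ for convex $g$. Write $\Delta^2g(k)=g(k+2)-2g(k+1)+g(k)$. For convex $g$ of polynomial growth,
$$\E[g(\Pi_j)-g(B_j)]=\sum_{k\ge0}\Delta^2g(k)\,\E[(\Pi_j-k-1)_+]\ge\tfrac13\alpha_j^2\,\Delta^2g(0).$$
Replacing the $B_j$ by the $\Pi_j$ one at a time, we get
\begin{equation}\label{e:convex}
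\E[g(\Pi)-g(N)]\ge\frac13\sum_j\alpha_j^2\,\E[\Delta^2g(W_j)],\qquad W_j=\sum_{i<j}\Pi_i+\sum_{i>j}B_i.
\end{equation}
By Chebyshev's inequality, $|W_j-\lambda|\le1+2\sqrt\lambda$ with probability at least $3/4$.

Fix a bounded $C^2$ function $\psi_0$ with $\psi_0''\ge1$ on $[-1,1]$ and $\psi_0''\ge-1/416$ on $\mathbb R$. Put $L=3+2\sqrt\lambda$ and $\psi(k)=L^2\psi_0((k-\lambda)/L)$. Then $g(k)=\psi(k)+k^2/832$ is convex, and $\Delta^2g(k)\ge1$ when $|k-\lambda|\le L-2$. So \eqref{e:convex} and Proposition~\ref{p:var} give
$$\E[\psi(\Pi)-\psi(N)]\ge\frac14\sum_j\alpha_j^2-\frac\delta{832}\ge\frac18\sum_j\alpha_j^2.$$
The left side is at most $2\|\psi\|_\infty d\le C(1\vee\lambda)d$.
\end{proof}

\begin{theorem}\label{t:explicit}
{\rm(a)} Let $p\le1/2$. Then $d\le C\varepsilon\le2Cp$ for all $n,x$, and $d\ge c\,\varepsilon$ whenever $I\ge2$.

{\rm(b)} Let $p\ge1/2$ and $I\ge2$. Then $d\asymp q+1/(1+qI)$.
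\end{theorem}
\begin{proof}
By Theorem~\ref{t:order}, Proposition~\ref{p:var} and \eqref{e:mean}, we have $d\asymp\Sigma/(1+qI)$. Also $\Sigma\le n\E[\mu_K^2]\le\e^2I_2$, which gives the upper bound in (a). We claim that
\begin{equation}\label{e:trunc}
n\,\E[\mu_K^2;K<n]\asymp I_2\qquad\text{whenever }I\ge2.
\end{equation}
Only the lower bound is in question. By H\"older's inequality and Lemmas~\ref{l:anc} and \ref{l:const},
$$n\E[\mu_K^2;K\ge n]\le\big(n\E[\mu_K^3]\big)^{2/3}\le\e^2\Theta^2\le\e^2(6p)^{1/3}I_2.$$
Since $n\E[\mu_K^2]\ge I_2$, this proves \eqref{e:trunc} for $p$ below an absolute constant $p_0\in(0,1/2)$.

For $p\ge p_0$ we have $\pi_y\asymp(1+y)^{-\rho}$, so $I_2\asymp I$ and $n\E[\mu_K^{1/2}]\le CI$. H\"older's inequality gives
$$I/2\le I-1\le n\E[\mu_K;K<n]\le\big(n\E[\mu_K^2;K<n]\big)^{1/3}\big(n\E[\mu_K^{1/2}]\big)^{2/3}.$$
So \eqref{e:trunc} holds, and (a) follows.

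In case (b), we also have $I/2\le n\E[\mu_K;K<n]\le C\mu_n^{1/2}I$, so $\mu_n\ge c$. Hence $\Sigma\asymp1+q^2I$, and $(1+q^2I)/(1+qI)=q+p/(1+qI)$.
\end{proof}

In particular, when $I\ge2$, the Poisson approximation fails for every fixed $p$.

\subsection{The leading constant under strong mutation}
\begin{theorem}\label{t:exact}
Let $p=p_n\to0$, and let $x=x_n$ satisfy $\liminf I>0$. Then $\lambda\sim I$, $\delta\sim n\chi$, and
$$d\sim\frac{n\chi}{4\lambda^2}\,\E\big|(\Pi-\lambda)^2-\Pi\big|.$$
In particular, if $I\to\infty$, then $d\sim\chi/(\pi_x\sqrt{2\pi\e})$.
\end{theorem}
\begin{proof}
By \eqref{e:mean}, $\lambda\sim I$. Passing to subsequences, we may assume that $\lambda\to\lambda_0\in(0,\infty]$. By Lemma~\ref{l:const}, $\Theta^2+\Theta^3=o(n\chi)$. Differentiating \eqref{e:Q} by means of Cauchy's estimates, we get $\delta\sim n\chi$ and
\begin{equation}\label{e:hat}
\E[u^{\hat N}]=Q_n\,\frac{\lambda-\partial_v\ln Q_n}{\delta v}=(1+o(1))\,Q_n\qquad\text{uniformly for }|v|\le v_0/2.
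\end{equation}
Our goal is to show that $\tv(\hat N,\Pi)\to0$. Recall that $d\to0$ by Theorem~\ref{t:explicit}. If $\lambda_0<\infty$, then \eqref{e:hat} and the continuity theorem for generating functions give the goal. If $\lambda_0=\infty$, then \eqref{e:hat} shows that $(\hat N-\lambda)/\sqrt\lambda$ is asymptotically standard normal. Steps 1 and 2 turn this into convergence in total variation.

{\bf Step 1: the law of $\hat N$ is smooth.} Lemma~\ref{l:fringe} gives $\partial_vQ_n=R_n+\sum_{s<n}w_sR_sQ_{n-s}$. Hence
\begin{equation}\label{e:dec}
\delta\,\E[u^{\hat N}]=\frac{\mu_nQ_n-R_n}v+\sum_{s<n}w_s\Big(\mu_s\frac{Q_n-Q_{n-s}P_s}v+Q_{n-s}\frac{\mu_sP_s-R_s}v\Big).
\end{equation}
By Proposition~\ref{p:NA}, the polynomial $(\mu_sP_s-R_s)/v$ has nonnegative coefficients in $u$. Their sum, which we call its mass, is $\gamma_s$. So the first term of \eqref{e:dec} has nonnegative coefficients too, and mass $\gamma_n+\mu_n^2$.

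Since $H'=p\e^{qU}$, the series $f(t(z))=H^x$ has nonnegative coefficients in $z$ and $u$. At $u=1$ it equals $(1-z)\sum\mu_kz^{k-1}$, by \eqref{e:ode}. Thus $H^x=\sum_km_k\beta_k(u)z^{k-1}$, where the $\beta_k$ are probability generating functions. By \eqref{e:ode}, $(1/t')'=-1-qvH^x$, and so
$$\sum_nQ_nz^{n-1}=\frac{1+v\sum_km_k\beta_kz^{k-1}}{1-z-qv\sum_k(m_k/k)\beta_kz^k}.$$
The series $\sum_n P_nz^{n-1}$ is the same with numerator $1$.

In other words, $Q_n$ is a sum over tilings of the cells $1,\dots,n-1$. We may use single cells of weight $1$, rods of length $k$ and weight $qvm_k\beta_k/k$, and one optional initial tile of length $k-1$ and weight $vm_k\beta_k$. The tilings in which $n-s$ is a single cell contribute $Q_{n-s}P_s$. Therefore $(Q_n-Q_{n-s}P_s)/v$ is a sum of terms of two kinds:
\begin{itemize}
\item initial tiles covering $n-s$, with total mass $\mu_n-\mu_{n-s}$;
\item for each $k$, at most $\min(k,s)$ terms $q(m_k/k)\beta_kQ_aP_b$, where $a>n-s-k$.
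\end{itemize}
From \eqref{e:dec} we now discard the first term, all terms with $s>n/4$, all initial tiles, and all rods with $k>n/4$. The discarded mass is at most
$$(\gamma_n+\mu_n^2)+4\big(2\mu_n^2+\max_{s<n}\gamma_s\big)+\gamma_n+4\mu_n\sum_{s<n}\frac{\mu_s}{s+1}.$$
By \eqref{e:gamma} and Lemma~\ref{l:anc}(a), this is $O(\Theta^2)=o(\delta)$.

Every remaining term has nonnegative coefficients and contains a factor $Q_a$ with $a\ge n/2$. By Theorem~\ref{t:explicit}, $N_a$ is within $Cp$ in total variation of a Poisson variable of mean at least $qI/2-1$. Shifting that variable by $j$ changes its law by at most $Cj/\sqrt\lambda$. Hence
\begin{equation}\label{e:shift}
\tv(\hat N,\hat N+j)\le Cj/\sqrt\lambda+o(1),\qquad\text{uniformly in }j\in\N.
\end{equation}

{\bf Step 2: convergence in total variation.} Fix $\theta>0$, and let $J$ be independent and uniform on $\{1,\dots,\lceil\theta\sqrt\lambda\rceil\}$. By \eqref{e:shift}, adding $J$ changes the law of $\hat N$ by at most $C\theta+o(1)$. The same is true of $\Pi$. Since $\hat N$ and $\Pi$ have the same normal limit,
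$$\sup_k|\P(\hat N+J=k)-\P(\Pi+J=k)|=o(\lambda^{-1/2}).$$
As $(\Pi+J-\lambda)/\sqrt\lambda$ is tight, $\tv(\hat N+J,\Pi+J)\to0$. Letting $\theta\to0$ gives $\tv(\hat N,\Pi)\to0$.

{\bf Step 3: conclusion.} Now let $\lambda_0\in(0,\infty]$ be arbitrary. Let $\varsigma$ be the signed measure with generating function $-\frac12v^2\e^{\lambda v}$, that is,
$$\varsigma(k)=-\frac{(k-\lambda)^2-k}{2\lambda^2}\,\P(\Pi=k).$$
Its total mass is zero, and $\lambda-\partial_v$ maps its generating function to $v\e^{\lambda v}$. The summation by parts behind \eqref{e:stein} therefore gives $\varsigma(A)=\E[g_A(\Pi+2)-g_A(\Pi+1)]$. Comparing with \eqref{e:stein}, we get, uniformly in $A$,
$$\P(N\in A)-\P(\Pi\in A)=\delta\,\varsigma(A)+o\big(\delta/(1\vee\lambda)\big).$$
Finally, $\sup_A|\varsigma(A)|=\E|(\Pi-\lambda)^2-\Pi|/(4\lambda^2)$. This has a positive limit if $\lambda_0<\infty$, and is equivalent to $1/(\lambda\sqrt{2\pi\e})$ if $\lambda_0=\infty$.
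\end{proof}

\begin{remark}
For independent events, Deheuvels and Pfeifer \cite{DP} found asymptotics of this form, with $\sum_j\alpha_j^2$ in place of $n\chi$. For the three regimes of \cite{BB}, with $x$ chosen so that $I\asymp1$, Theorem~\ref{t:exact} gives $d\asymp I_2$ and the following rates.
\begin{enumerate}
\item[(a)] If $p\sim an^{-1/\ell}$ and $x=\ell$, then $X/p^\ell\to\cE^{\ell+1}/(\ell+1)$ in $L^2$. So $d$ is of order $1/n$, with $n\chi\sim a^{2\ell}(\ell!)^2\big(\binom{2\ell+2}{\ell+1}-1\big)/n$.
\item[(b)] If $p\sim a/\ln n$, then Stirling's formula gives $d=n^{\varphi(2t^*)+o(1)}$. Here $t^*$ is the root of $\varphi(t)=1+t\ln(at)-(t+1/a)\ln(1+at)$.
\item[(c)] If $1/\ln n\ll p\ll1$, then $px\to\infty$ and $d=2^{-(1+o(1))/p}$.
\end{enumerate}
\end{remark}

\subsection{Normal approximation}
Put $\sigma^2=qI-q^2n\chi$. By Lemma~\ref{l:const}(c), $qI/8\le\sigma^2\le qI$. Let $\Phi$ be the standard normal distribution function.

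\begin{theorem}\label{t:normal}
For all $n,x\in\N$ and $p\in(0,1)$,
$$\sup_{y\in\mathbb R}\big|\P(N\le qI+\sigma y)-\Phi(y)\big|\le\frac C{\sqrt{qI}}.$$
If $qI\ge1$, the left side is at least $c/\sqrt{qI}$.
\end{theorem}
\begin{proof}
Taking $v=\e^{i\theta}-1$ in \eqref{e:P}, we get, for $|\theta|\le v_0$,
$$\ln\E\big[\e^{i\theta(M_n-qI)}\big]=-\sigma^2\theta^2/2+O(|\theta|+\sigma^2|\theta|^3).$$
So for $|y|\le c\sigma$, the characteristic function of $(M_n-qI)/\sigma$ at $y$ differs from $\e^{-y^2/2}$ by at most $C\sigma^{-1}(|y|+|y|^3)\e^{-y^2/4}$. Esseen's smoothing inequality gives the upper bound for $M_n$. It extends to $N$ because $|N-M_n|\le1$. The lower bound holds because $N$ is integer-valued.
\end{proof}

\subsection{The largest subpopulations}
Let $L_k$ be the size of the $k$th largest subpopulation, so that $\{L_k\le x\}=\{N<k\}$. Part (a) below replaces the case-by-case Poisson limits by one uniform estimate. Part (b) covers the whole range $1/\ln n\ll p\ll1$, without the condition $p\ge\ln\ln n/\ln n$.

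\begin{corollary}
{\rm(a)} For $p\le1/2$ and all $n,x$, we have $\tv(N,\Poi(qI))\le C\sqrt p$.

{\rm(b)} Let $1/\ln n\ll p\ll1$, and let $y_n$ be the real solution of $n\pi_{y_n}=1$. For $k\in\N$ and $z\in\mathbb R$,
$$\P\big(L_k\le y_n(1+pz)\big)\longrightarrow\P\big(\Poi(\e^{-z})<k\big).$$
\end{corollary}
\begin{proof}
Part (a) follows from Theorem~\ref{t:explicit}, \eqref{e:mean} and the Hellinger bound $\tv(\Poi(a),\Poi(b))\le|\sqrt a-\sqrt b|\le|a-b|/\sqrt a$.

For (b), note that $n\pi_{A\rho}\ge n\e^{-\rho}(1-1/\e)^{A\rho}\to\infty$ for each fixed $A>0$. Hence $py_n\to\infty$. The derivative of $-\ln\pi_y$ lies between $\rho/(y+1+\rho)$ and $\rho/y$. So $I\to\e^{-z}$ for $x=\lfloor y_n(1+pz)\rfloor$, and (a) applies.
\end{proof}

\section{Percolation on random recursive trees}\label{s:perc}
Deleting the edge above each mutant performs Bernoulli bond percolation with parameter $p$ on $T_n$, and the subpopulations are its clusters. The results above therefore describe the number of clusters of size $>x$ in the subcritical regime $p\to0$, for fixed $p$, and in the supercritical regime $p\to1$.

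In the last case, the term $1/(1+qI)$ in Theorem~\ref{t:explicit}(b) is due to the root cluster alone. Indeed, \eqref{e:hardy} gives $\delta'\le2q\lambda_n'$, and \eqref{e:stein} holds equally for $M_n$. Hence, for all $n$, $p$ and $x$,
$$\tv\big(M_n,\Poi(\lambda_n')\big)\le2(1-p).$$
This is a quantitative counterpart of the Poisson limits for the non-root clusters in \cite{Be,Ba}.

\appendix
\section{Proof of Proposition~\ref{p:gf}}
Throughout, $|v|\le v_0$, where $v_0\le1/12$ is a small absolute constant. The functions $f$, $\bar f$ and $F$ are entire.

\subsection{A change of variables}
Let $\Psi(t)=t+qvF(t)$ and
$$G(t)=\int_0^\infty\e^{\Psi(t)-\Psi(t+r)}\dd r.$$
Then $G$ is entire, $G'=\Psi'G-1$, and $G(0)=\E[\e^{-qvX}]$. Lemma~\ref{l:const}(c) gives
\begin{equation}\label{e:bulk}
-n\ln G(0)=qIv-\tfrac12q^2n\chi v^2+O(q^3\Theta^3|v|^3).
\end{equation}
Let $\phi$ solve $\phi'=G(\phi)$ with $\phi(0)=0$. Differentiation shows that $\e^{-\Psi(\phi)}G(\phi)=G(0)\e^{-\zeta}$, where $\phi=\phi(\zeta)$. By \eqref{e:ode}, this means that $\phi(\zeta)=t\big(G(0)(1-\e^{-\zeta})\big)$ near $0$. Cauchy's formula then gives
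\begin{equation}\label{e:cauchy}
G(0)^nP_n=\frac1{2\pi i}\oint\frac{G(\phi)\dd\zeta}{(1-\e^{-\zeta})^n},\qquad
G(0)^nQ_n=\frac1{2\pi i}\oint\frac{(1+vf(\phi))G(\phi)\dd\zeta}{(1-\e^{-\zeta})^n},
\end{equation}
on a small loop around $0$. Both integrals equal $1$ if the numerators are replaced by $1$.

\subsection{Analytic continuation}
Put $\kappa(y)=2\cos(\Im y)-\e^{-\Re y}$, so that $|1-\e^{-y}|^2=1-\e^{-\Re y}\kappa(y)$. The function $\kappa$ is concave on $\{|\Im y|\le\pi/2\}$, and $\kappa(0)=1$. Hence
$$D=\{y:|\Im y|\le\pi/2,\ \kappa(y)\ge0\}$$
is convex, and $\kappa(py)\ge q$ for $y\in D$. Also $\Re y\ge-\ln2$ on $D$. On $\{\Re y\ge-1\}$, the gradient of $\kappa$ has norm at most $4$ and its Hessian has norm at most $3$. On $\partial D$ the gradient has norm exactly $2$. If $D^*$ is the closed $q/16$-neighbourhood of $D$, it follows that
\begin{equation}\label{e:margin}
\kappa(p\zeta)\ge3q/4\quad\text{on }D^*,\qquad\kappa(\zeta)\le-q/16\quad\text{on }\partial D^*.
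\end{equation}

Let $\omega(t)=x\e^{-p\Re t}$ and $\Omega=\{t:\kappa(pt)\ge q/2-1/\omega(t)\}$. This set is stable under positive real shifts, and on it
$$|f(t)|\le\exp\big(1/2-q\omega(t)/4\big)\le\min\big(2,4(q\omega(t))^{-1/2}\big).$$
So for $t\in\Omega$ we have $|qv(F(t+r)-F(t))|\le r/6$, and
\begin{equation}\label{e:G}
|G(t)-1|\le\tfrac65q|v|\int_0^\infty\e^{-5s/6}|f(t+s)|\dd s\le Cq|v|\min\big(1,(q\omega(t))^{-1/2}\big).
\end{equation}

Fix $\zeta\in D^*$, and solve $\dot\phi_s=\zeta G(\phi_s)$, $\phi_0=0$, for $s\le1$ as long as $\phi_s\in\Omega$. If $|\zeta|\le4$, then \eqref{e:G} gives $|\phi_s-s\zeta|\le Cq|v|$. If $|\zeta|>4$, then $\Re\zeta\ge0.8|\zeta|$, so $\Re\dot\phi_s\ge|\zeta|/2$ and
$$|\phi_s-s\zeta|\le Cq|v|\int_0^{\Re\phi_s}\frac{\e^{pa/2}}{\sqrt{qx}}\dd a\le\frac{C|v|}p\sqrt{\frac q{\omega(\phi_s)}}\le\frac{C|v|}p\Big(q+\frac1{\omega(\phi_s)}\Big).$$
In both cases $\Re\phi_s\ge-1$, and \eqref{e:margin} at the point $s\zeta\in D^*$ gives
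$$\kappa(p\phi_s)\ge3q/4-C|v|\big(q+1/\omega(\phi_s)\big)>q/2-1/\omega(\phi_s).$$
So the solution stays in the interior of $\Omega$ up to $s=1$. By analytic dependence on parameters, $\phi(\zeta)=\phi_1$ extends $\phi$ to $D^*$, analytically in $(\zeta,v)$ and with values in $\Omega$.

\subsection{The contour integrals}
We move the contours in \eqref{e:cauchy} to the boundary $\mathcal C$ of the convex set $D^*\cap\{\Re\zeta\le\ln(2n)\}$, in which $0$ is the only pole. On the vertical side, $|1-\e^{-\zeta}|^{-n}\le2$. On the rest of $\mathcal C$, \eqref{e:margin} gives
$$|1-\e^{-\zeta}|^{-n}\le\exp(-cqn\e^{-\Re\zeta})\le C\e^{\Re\zeta}/(qn).$$
Hence $\int_{\mathcal C}|1-\e^{-\zeta}|^{-n}|{\rm d}\zeta|\le C/q$. By \eqref{e:G}, $G(0)^nP_n=1+O(|v|)$. Together with \eqref{e:bulk} and $\Theta^3\le I$, this proves \eqref{e:P}.

Now let $p\le1/12$. In the same way, $G(0)^nQ_n=1+O(|v|)$. Since this function is analytic in $v$, its logarithm is $bv+O(|v|^2)$ for some $b$, after halving $v_0$. The linear coefficient of $\ln Q_n$ is $\lambda$, so \eqref{e:bulk} gives \eqref{e:Q} when $\Theta\ge1$.

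Assume finally that $\Theta<1$, and let $S=\{\Re t\ge-3,\ |\Im t|\le4\}$. For $t\in S$ with $\Re t\ge0$,
$$|1-\e^{-pt}|\le1-(1-4p)\e^{-p\Re t}\le1-\e^{-p(\Re t+8)}.$$
For $t\in S$ with $\Re t<0$, we have $|1-\e^{-pt}|\le\e^{5p}-1\le1-\e^{-10p}$. So $|f(t)|\le f(\Re t+13)$ on $S$. By Lemma~\ref{l:anc}(a), both $f$ and $\bar f$ are $O(\vartheta(t))$ on $S$, where $\vartheta(t)=\Theta(\e^{\Re t}/n)^{1/3}$. Expanding the exponential in the definition of $G$, we get for $t\in S\cap\Omega$
$$G(t)=1+O(|v|\vartheta(t)),\qquad G(t)=1-qv\bar f(t)+O(|v|^2\vartheta(t)^2).$$
Let $\zeta\in\mathcal C$. As long as $|\phi_s-s\zeta|\le1/2$, the first estimate gives
$$|\phi_s-s\zeta|\le C|v|\int_0^1|\zeta|\,\vartheta(r\zeta)\dd r\le C|v|\Theta<1/2,$$
so this bound holds up to $s=1$. On the disc of radius $1$ around $\zeta$, both $f$ and $\bar f$ are $O(\Theta)$. By Cauchy's estimates, replacing $\phi(\zeta)$ by $\zeta$ changes them by $O(|v|\Theta^2)$. Therefore
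$$(1+vf(\phi))G(\phi)=1+v\big(f(\zeta)-q\bar f(\zeta)\big)+O(|v|^2\Theta^2)\qquad\text{on }\mathcal C.$$
Integrating, $G(0)^nQ_n=1+bv+O(|v|^2\Theta^2)$ with $b=O(\Theta)$. Taking logarithms and using \eqref{e:bulk} proves \eqref{e:Q}. \qed

\end{document}
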